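# A convex Gaussian min–max theorem for matrix variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convex Gaussian min–max theorem (CGMT) evaluates saddle problems in which two vectors interact through a Gaussian matrix. We prove a version for matrix variables with $k$ columns. It holds for every continuous convex–concave objective on compact convex sets, and its explicit error bound allows $k$ to grow with the dimension. For strongly convex–concave objectives we also determine the law of the saddle point, at the optimal rate. For fixed $k$ we prove the one-sided (Gordon) half of the theorem without convexity.

## 1. The problem and previous work

Let $G$ be an $n\times p$ standard Gaussian matrix and put $N=\max(n,p)$. Gordon's inequality [1] and the CGMT [2, 3] analyse $\min_w\max_u\{u^\top Gw+\psi(w,u)\}$ by replacing $G$ with two Gaussian vectors.

Multi-task regression and multiclass classification lead instead to the form $\operatorname{tr}(U^\top GW)$, where $k$ columns share the same $G$. Gordon's covariance conditions then fail, because the overlap matrices $W^\top W'$ need not be symmetric. The 2026 survey [4] calls this extension "a major challenge" and asks whether "a general, versatile matrix analog of the CGMT" can be developed.

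The closest results I know are the following.

- Akhtiamov et al. [5] extend the CGMT to sums of bilinear forms with independent Gaussian matrices.
- Bosch and Panahi [6] extend it to repeated features. They obtain asymptotically exact learning curves for regression with vector labels, complex variables and convolution. (My comparison with [6] relies on its abstract.)
- Loureiro et al. [7] use message passing, and Asgari, Montanari and Saeed [8] use the Kac–Rice formula, to obtain limits for convex empirical risk minimization with bounded $k$. The latter work assumes smooth losses and separable penalties.
- Reeves [9] couples the iterates of first-order methods with their state evolution. The constants grow exponentially with the number of steps and depend on the conditioning of a covariance matrix.
- For $k=1$, the usual CGMT argument locates the optimizer to accuracy about $N^{-1/4}$ [10].

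To my knowledge, three things below are new: a finite-sample matrix CGMT for arbitrary convex–concave objectives with growing $k$, the optimal rate for the law of the saddle point, and the matrix Gordon inequality without convexity.

The main tool comes from Tan, Romon and Bellec [11], who used it to estimate a noise covariance. Gaussian integration by parts in the design produces a $k\times k$ *interaction matrix*, which is a partial trace of a Jacobian. The second-order Stein formula then controls the error using only Lipschitz continuity. We apply this along an interpolation path, in place of Gordon's sign condition.

## 2. Results

Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Frobenius inner product and norm.

Let $S\subset\mathbb R^{d\times k}$ and $T\subset\mathbb R^{n\times k}$ be nonempty, compact and convex. Suppose their elements have operator norm at most $\rho>0$ and Frobenius norm at most $r>0$. Fix $D\in\mathbb R^{p\times d}$ with $\|D\|_{\rm op}\le1$. **Throughout, $W$ denotes $D\Theta$**, and likewise $W'=D\Theta'$ and $W_*=D\Theta_*$. The matrix $D$ allows correlated or singular designs.

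Let $\psi:S\times T\to\mathbb R$ be continuous and convex–concave. Call $\psi$ *$\mu$-strong*, for $\mu>0$, if $\psi-\frac\mu2\|\Theta\|^2+\frac\mu2\|U\|^2$ is convex–concave. The primary problem is
$$\Phi=\min_{\Theta\in S}\max_{U\in T}\{\langle U,GW\rangle+\psi(\Theta,U)\}.$$

Let $A\in\mathbb R^{n\times k}$ and $B\in\mathbb R^{p\times k}$ be independent standard Gaussian matrices. For positive semidefinite $k\times k$ matrices $Q,P,\Lambda,\Gamma$, define
$$\begin{aligned}\mathcal F(Q,P,\Lambda,\Gamma)=\mathbb E\min_{\Theta\in S}\max_{U\in T}\Big\{&\langle U,AQ^{1/2}\rangle+\langle W,BP^{1/2}\rangle+\psi(\Theta,U)\\&+\tfrac12\langle\Lambda,W^\top W-Q\rangle-\tfrac12\langle\Gamma,U^\top U-P\rangle\Big\}.\end{aligned}\tag{1}$$
The auxiliary value is
$$\phi=\inf_Q\ \sup_{P,\Lambda}\ \inf_\Gamma\ \mathcal F(Q,P,\Lambda,\Gamma).$$
When $\psi$ is a function of $\Theta$ plus a function of $U$, (1) splits into two denoising problems, as in the scalar formula of [3].

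**Theorem 1 (matrix CGMT).**

(a) If $\psi$ is $\mu$-strong, then
$$|\mathbb E\Phi-\phi|\le\mathcal E_\mu:=32\,\frac{k^2\rho^2}{\mu}\Big(1+\frac{\sqrt N}{\mu}\Big).$$

(b) For every convex–concave $\psi$, if $\delta:=k^2\rho^2/(Nr^2)\le1$, then
$$|\mathbb E\Phi-\phi|\le65\,\delta^{1/3}\,r^2\sqrt N.$$

In both cases $\mathbb P(|\Phi-\mathbb E\Phi|>t)\le2e^{-t^2/(2\rho^2r^2)}$.

The natural scale of the bilinear term is $r^2\sqrt N$. Since we can take $\rho\le r$, the error is negligible whenever $k=o(\sqrt N)$. If $\rho^2=O(r^2/k)$, it is negligible whenever $k=o(N)$.

For strong $\psi$, call $(Q_*,P_*,\Lambda_*,\Gamma_*)$ a *fixed point* if the corresponding saddle point $Z_*=(\Theta_*,U_*)$ in (1) satisfies
$$\begin{aligned}\mathbb E\,W_*^\top W_*&=Q_*,&\mathbb E\,A^\top U_*&=Q_*^{1/2}\Lambda_*,\\ \mathbb E\,U_*^\top U_*&=P_*,&\mathbb E\,B^\top W_*&=-P_*^{1/2}\Gamma_*.\end{aligned}\tag{2}$$
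Let $\hat Z$ be the saddle point of the primary problem. Let $\mathsf W_1$ be the Wasserstein distance between laws of entire pairs $(\Theta,U)$, for the norm $\|\cdot\|$.

**Theorem 2 (law of the saddle point).** If $\psi$ is $\mu$-strong, a fixed point exists, all fixed points give the same law for $Z_*$, and
$$\mathsf W_1(\hat Z,Z_*)\le72\,\frac{k\rho}{\mu}\Big(1+\frac{\sqrt N}{\mu}\Big)^{1/2}.$$
Also, $\mathbb P(|h(\hat Z)-\mathbb Eh(\hat Z)|>t)\le2e^{-\mu^2t^2/(4\rho^2)}$ for every 1-Lipschitz $h$.

In the usual statistical scaling, $\mu\asymp\sqrt N$ and $\rho=O(1)$, so the rate is $k/\sqrt N$. No smoothness, separability, or nondegeneracy of $Q_*,P_*$ is assumed.

**Proposition 3 (sharpness).** For every even $k\le2\min(n,p)$ and every $\mu\ge4\sqrt N$, the Wasserstein bound in Theorem 2 is attained up to a universal constant. So is the bound in Theorem 1(a), with $\mu/2$ in place of $\mu$. In particular, $|\mathbb E\Phi-\phi|$ can be of order $r^2\sqrt N$ when $k\asymp N$ and $\rho^2\asymp r^2/k$.

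**Theorem 4 (matrix Gordon inequality).** For each $k$ there is a sequence $\epsilon_k(N)\to0$ with the following property. Let $S\subset\mathbb R^{p\times k}$ and $T\subset\mathbb R^{n\times k}$ be nonempty and compact, with $\|W\|_{\rm op}\le1$ on $S$ and $U^\top U\preceq P\preceq I$ on $T$. Let $\psi$ be continuous. No convexity is assumed. Then
$$\begin{aligned}&\mathbb E\min_S\max_T\{\langle U,GW\rangle+\psi(W,U)\}\\&\quad\ge\mathbb E\min_S\max_T\{\langle U,A(W^\top W)^{1/2}\rangle+\langle W,BP^{1/2}\rangle+\psi(W,U)\}-\epsilon_k(N)\sqrt N.\end{aligned}$$

A general $T$ can first be restricted to $\{U^\top U\preceq P\}$, since this only lowers the left side.

**Limits of the results.** The survey [4] also mentions the graphical Lasso, where $k=p$. The regime $k\asymp N$ is not covered, and Proposition 3 shows that our formula can fail there. I do not claim that the exponent $1/3$ is optimal, and Theorem 4 comes with no rate.

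We use Gaussian concentration, Stein's integration by parts formula, and the Poincaré inequality $\operatorname{Var}f\le\mathbb E\|\nabla f\|^2$. We also use the second-order Stein inequality [12]: for standard Gaussian $z\in\mathbb R^n$ and Lipschitz $u:\mathbb R^n\to\mathbb R^n$,
$$\mathbb E(\langle z,u\rangle-\operatorname{div}u)^2\le\mathbb E\|u\|^2+\mathbb E\|\nabla u\|^2.\tag{3}$$

## 3. Interaction matrices

In Sections 3 and 4, $\psi$ is $\mu$-strong. For deterministic $M,H,K$ and $\Lambda,\Gamma\succeq0$, put
$$J_0=\langle U,MW\rangle+\langle U,H\rangle+\langle W,K\rangle+\psi(\Theta,U),$$
$$J=J_0+\tfrac12\langle\Lambda,W^\top W\rangle-\tfrac12\langle\Gamma,U^\top U\rangle.$$
The function $J$ has a unique saddle point $Z=(\Theta,U)$. By uniqueness and compactness, $Z$ is continuous in all five parameters. First-order optimality gives, for all $\Theta'\in S$ and $U'\in T$,
$$\begin{aligned}J_0(\Theta',U)-J_0(Z)+\langle W\Lambda,W'-W\rangle&\ge\tfrac\mu2\|\Theta'-\Theta\|^2,\\J_0(\Theta,U')-J_0(Z)-\langle U\Gamma,U'-U\rangle&\le-\tfrac\mu2\|U'-U\|^2.\end{aligned}\tag{4}$$

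**Lemma 5.** Fix $\Lambda,\Gamma$. Then $Z$ is $\mu^{-1}$-Lipschitz in $(H,K)$ and $\sqrt2\rho/\mu$-Lipschitz in $M$. Wherever $Z$ is differentiable in $(H,K)$, the interaction matrices
$$V_{ab}=\sum_i\frac{\partial U_{ia}}{\partial H_{ib}},\qquad Y_{ab}=-\sum_j\frac{\partial W_{ja}}{\partial K_{jb}}$$
are symmetric and satisfy $0\preceq V,Y\preceq(N/\mu)I$. Wherever $Z$ is differentiable in $(M,H,K)$,
$$\sum_{i,j}\frac{\partial(UW^\top)_{ij}}{\partial M_{ij}}=\langle V,W^\top W\rangle-\langle Y,U^\top U\rangle+R,\qquad|R|\le\frac{2k^2\rho^2}{\mu}.\tag{5}$$

*Proof.* Take two choices of $(H,K)$ with the same $M$, and let $\Delta$ denote primed minus unprimed. Each of $J(\Theta',U)-J(\Theta,U')$ and $J'(\Theta,U')-J'(\Theta',U)$ is at least $\frac\mu2\|\Delta Z\|^2$. Adding them gives
$$\mu\|\Delta Z\|^2\le\langle\Delta U,\Delta H\rangle-\langle\Delta W,\Delta K\rangle.$$
This proves the first Lipschitz bound.

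The change in the saddle value lies between $\langle U,\Delta H\rangle+\langle W',\Delta K\rangle$ and $\langle U',\Delta H\rangle+\langle W,\Delta K\rangle$. Hence the value has gradient $(U,W)$ in $(H,K)$, so $\partial U/\partial H$ and $-\partial W/\partial K$ are symmetric. By the last display their eigenvalues lie in $[0,1/\mu]$. Taking partial traces gives the claims about $V$ and $Y$.

The saddle point $Z'$ for $(M+\Delta M,H,K)$ also satisfies the saddle conditions for
$$(M,\ H+\Delta M\,W',\ K+\Delta M^\top U').$$
This gives the second Lipschitz bound. It also shows that, acting on $Z$,
$$\partial_{M_{ij}}=\sum_b\big(W_{jb}\,\partial_{H_{ib}}+U_{ib}\,\partial_{K_{jb}}\big).$$
The product rule now yields (5), with
$$R=\sum_{a,b}\Big(\sum_{i,j}U_{ib}\frac{\partial U_{ia}}{\partial K_{jb}}W_{ja}+\sum_{i,j}U_{ia}\frac{\partial W_{ja}}{\partial H_{ib}}W_{jb}\Big).$$
Each inner sum pairs two columns of norm at most $\rho$ through a matrix of operator norm at most $1/\mu$. ∎

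## 4. The interpolation

**Proposition 6.** There is a fixed point with $|\mathbb E\Phi-\mathcal F(Q_*,P_*,\Lambda_*,\Gamma_*)|\le\mathcal E_\mu$.

We choose the parameters self-consistently along the path, in the spirit of adaptive interpolation [13].

### Step 1: the path

Fix $0<\varepsilon\le\rho$. Let $G,A,B,\tilde A,\tilde B$ be independent and standard Gaussian. For $\theta\in[0,\pi/2]$, put $s=\sin\theta$ and $c=\cos\theta$. Apply Section 3 with
$$M=sG,\qquad H=c\xi+\varepsilon\tilde A,\qquad K=c\eta+\varepsilon\tilde B,\qquad\text{where }\xi=AQ^{1/2},\ \eta=BP^{1/2}.$$
The pair $(H,K)$ has a density, and so does $(M,H,K)$ when $s>0$. By Rademacher's theorem, the derivatives used below exist almost surely and obey the chain rule.

For each $\theta$, choose parameters satisfying
$$Q=\mathbb EW^\top W,\quad P=\mathbb EU^\top U,\quad\Lambda=c^2\mathbb EV,\quad\Gamma=c^2\mathbb EY.\tag{6}$$
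They exist by Brouwer's theorem. Indeed, the right sides map the set
$$\{0\preceq Q,P\preceq\rho^2I,\ \ 0\preceq\Lambda,\Gamma\preceq(N/\mu)I\}$$
into itself. They are continuous because Stein's formula gives $\varepsilon\mathbb EV=\mathbb EU^\top\tilde A$ and $\varepsilon\mathbb EY=-\mathbb EW^\top\tilde B$.

For random pairs $x=(\Theta,\xi)$ and $y=(U,\eta)$, define
$$L_\theta(x,y)=\mathbb E\big[s\langle U,GW\rangle+\langle U,c\xi+\varepsilon\tilde A\rangle+\langle W,c\eta+\varepsilon\tilde B\rangle+\psi(\Theta,U)\big].$$
Let $f(\theta)$ be its value at the chosen solution. We assume no regularity of that choice in $\theta$.

### Step 2: differentiating $f$

Take the solutions at $\theta$ and $\theta'$, and mark the second with primes. Use the same $G,\tilde A,\tilde B$ for both. Give $[\xi,\xi']$ independent Gaussian rows with cross-covariance $C_1$. Independently, give $[\eta,\eta']$ independent Gaussian rows with cross-covariance $C_2$.

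The admissible pairs $(C_1,C_2)$ form a nonempty compact convex set. The map
$$(C_1,C_2)\mapsto(\mathbb EW^\top W',\ \mathbb EU^\top U')$$
is continuous. It preserves this set, because $\mathbb E[W,W']^\top[W,W']$ is positive semidefinite with diagonal blocks $Q,Q'$, and similarly for $U$. By Brouwer's theorem we may therefore assume $C_1=\mathbb EW^\top W'$ and $C_2=\mathbb EU^\top U'$.

Under this coupling, Stein's formula gives
$$c\,\mathbb E\langle U,\xi'\rangle=c^2\operatorname{tr}\big((\mathbb EV)C_1\big)=\mathbb E\langle W\Lambda,W'\rangle.$$
The same calculation for $\xi,\eta',\eta$ gives
$$c\,\mathbb E\langle U,\xi'-\xi\rangle=\mathbb E\langle W\Lambda,W'-W\rangle,\qquad c\,\mathbb E\langle W,\eta'-\eta\rangle=-\mathbb E\langle U\Gamma,U'-U\rangle.$$
Taking expectations in (4), we obtain
$$L_\theta(x,y')+\tfrac\mu2\mathbb E\|U'-U\|^2\le f(\theta)\le L_\theta(x',y)-\tfrac\mu2\mathbb E\|\Theta'-\Theta\|^2.$$
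The same holds with the two solutions exchanged. Writing $\Delta L=L_{\theta'}-L_\theta$, we conclude that
$$\Delta L(x',y)\le f(\theta')-f(\theta)\le\Delta L(x,y')\tag{7}$$
and
$$\mu\,\mathbb E\|Z'-Z\|^2\le\Delta L(x,y')-\Delta L(x',y)=O(|\theta'-\theta|).$$
The implied constant may depend on the dimensions. Moreover,
$$\mathbb E\|\xi'-\xi\|^2=n\,\mathbb E\|W'-W\|^2,\qquad\mathbb E\|\eta'-\eta\|^2=p\,\mathbb E\|U'-U\|^2.$$
So the $L^2$ distance between $(x',y')$ and $(x,y)$ tends to zero as $\theta'\to\theta$. By (7), $f$ is Lipschitz and differentiable, with
$$f'(\theta)=\mathbb E\big[c\langle U,GW\rangle-s\langle U,\xi\rangle-s\langle W,\eta\rangle\big].$$
Stein's formula and (5) turn this into
$$f'(\theta)=sc\,\mathbb E\big[\langle V,W^\top W-Q\rangle-\langle Y,U^\top U-P\rangle+R\big].\tag{8}$$

### Step 3: bounding the derivative

By Lemma 5, $Z$ is $\ell$-Lipschitz in $(G,A,B,\tilde A,\tilde B)$, where $\ell=2\rho/\mu$.

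Let $(e_a)$ be an orthonormal eigenbasis of $Q$, with eigenvalues $q_a$. Put $w_a=We_a$, $u_a=Ue_a$ and $z_a=Ae_a$, and write $V$ in this basis. By (6),
$$\mathbb E\langle V,W^\top W-Q\rangle=\sum_{a,b}\operatorname{Cov}(V_{ab},\langle w_a,w_b\rangle).$$
Since $V$ is symmetric, we may assume $q_a\ge q_b$ when bounding a term. If $q_a=0$, the term vanishes.

Otherwise, the Poincaré inequality and $\mathbb E\|w_a\|^2=q_a$ give the standard deviation bound
$$\operatorname{sd}\langle w_a,w_b\rangle\le\ell(\sqrt{q_a}+\sqrt{q_b})\le2\ell\sqrt{q_a}.$$
By the chain rule, $c\sqrt{q_a}\,V_{ab}=\operatorname{div}_{z_a}u_b$. By (3), applied conditionally on the other Gaussian variables, this divergence is within $\rho+\ell\sqrt n$ of $\langle z_a,u_b\rangle$ in $L^2$. The Poincaré inequality gives $\operatorname{sd}\langle z_a,u_b\rangle\le\rho+\ell\sqrt n$. Hence
$$c\sqrt{q_a}\,\operatorname{sd}V_{ab}\le2(\rho+\ell\sqrt n).$$
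When we multiply the two bounds, the factors $\sqrt{q_a}$ cancel:
$$c\,|\operatorname{Cov}(V_{ab},\langle w_a,w_b\rangle)|\le4\ell(\rho+\ell\sqrt N).$$
This cancellation is why no nondegeneracy assumption is needed.

The $Y$ term obeys the same bound, in an eigenbasis of $P$. Thus (8) gives
$$|f'(\theta)|\le s\big[8k^2\ell(\rho+\ell\sqrt N)+2k^2\rho^2/\mu\big]\le s\,\mathcal E_\mu.$$
Integrating, $|f(\pi/2)-f(0)|\le\mathcal E_\mu$.

### Step 4: the endpoints

At $\theta=\pi/2$ we have $\Lambda=\Gamma=0$, so $f(\pi/2)\to\mathbb E\Phi$ as $\varepsilon\to0$.

At $\theta=0$, (6) and Stein's formula give $\mathbb EA^\top U=Q^{1/2}\Lambda$ and $\mathbb EB^\top W=-P^{1/2}\Gamma$. Let $\varepsilon\to0$ along a sequence on which the four parameters converge. By continuity of $Z$ and dominated convergence, the limit satisfies (2), and
$$f(0)\to v:=\mathbb E\big[\langle U_*,AQ_*^{1/2}\rangle+\langle W_*,BP_*^{1/2}\rangle+\psi(Z_*)\big]=\mathcal F(Q_*,P_*,\Lambda_*,\Gamma_*).$$
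This proves Proposition 6. ∎

## 5. Proofs of Theorems 1 and 2

Write $\Phi[\psi]$ and $\phi[\psi]$ to show the dependence on the objective.

**Lemma 7.** Let $\psi$ be $\mu$-strong. Take any fixed point, with saddle point $Z_*$ and value $v$. If $g$ is $\lambda$-Lipschitz and $\psi+g$ is convex–concave, then
$$\big|\phi[\psi+g]-v-\mathbb Eg(Z_*)\big|\le\frac{\lambda^2}{2\mu}.$$
In particular, $\phi[\psi]=v$.

*Proof.* We begin with the lower bound. Fix $Q\succeq0$ and put $\Xi=\Lambda_*Q_*\Lambda_*$. By the singular value decomposition, there is an orthogonal matrix $O$ with
$$\operatorname{tr}(OQ_*^{1/2}\Lambda_*Q^{1/2})=\operatorname{tr}\big[(Q^{1/2}\Xi Q^{1/2})^{1/2}\big]=:\alpha.$$
Compute $Z_*$ from $(AO,B)$, which has the same law as $(A,B)$. By (2),
$$\mathbb E\langle U_*,AQ^{1/2}\rangle=\alpha,\qquad\mathbb E\langle U_*,AOQ_*^{1/2}\rangle=\langle\Lambda_*,Q_*\rangle=\mathbb E\langle W_*\Lambda_*,W_*\rangle.$$
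Let $K=BP_*^{1/2}$. By (4) and the inequality $\frac\mu2t^2-\lambda t\ge-\lambda^2/(2\mu)$, every $\Theta\in S$ satisfies
$$\langle W,K\rangle+(\psi+g)(\Theta,U_*)\ge\langle W_*,K\rangle+(\psi+g)(Z_*)-\langle W_*\Lambda_*,W-W_*\rangle-\frac{\lambda^2}{2\mu}.$$
For $\Lambda\succ0$, completing the square gives
$$\tfrac12\langle\Lambda,W^\top W\rangle-\langle W_*\Lambda_*,W\rangle\ge-\tfrac12\operatorname{tr}(\Lambda^{-1}\Lambda_*W_*^\top W_*\Lambda_*).$$
Now take $P=P_*$ and $U=U_*$ in (1), with objective $\psi+g$. The $\Gamma$ term has mean zero. So, for every $\Gamma$,
$$\mathcal F(Q,P_*,\Lambda,\Gamma)\ge v+\mathbb Eg(Z_*)-\frac{\lambda^2}{2\mu}+\alpha-\tfrac12\operatorname{tr}(\Lambda Q+\Lambda^{-1}\Xi).$$

It remains to check that $\inf_{\Lambda\succ0}\frac12\operatorname{tr}(\Lambda Q+\Lambda^{-1}\Xi)\le\alpha$, which is part of Alberti's formula for the fidelity. If $Q,\Xi\succ0$, take
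$$\Lambda=Q^{-1/2}(Q^{1/2}\Xi Q^{1/2})^{1/2}Q^{-1/2}.$$
In general, apply this to $Q+\tau I$ and $\Xi+\tau I$, and let $\tau\to0$. Since $Q$ was arbitrary, the lower bound follows.

The upper bound is the mirror image. Take $Q=Q_*$, fix $P$, and put $\Xi'=\Gamma_*P_*\Gamma_*$ and $\alpha'=\operatorname{tr}[(P^{1/2}\Xi'P^{1/2})^{1/2}]$. Compute $Z_*$ from $(A,BO)$, with $O$ chosen so that $\mathbb E\langle W_*,BP^{1/2}\rangle=-\alpha'$. Take $\Theta=\Theta_*$ in (1) and use the second line of (4). For every $\Lambda$ and every $\Gamma\succ0$, this gives
$$\mathcal F(Q_*,P,\Lambda,\Gamma)\le v+\mathbb Eg(Z_*)+\frac{\lambda^2}{2\mu}-\alpha'+\tfrac12\operatorname{tr}(\Gamma P+\Gamma^{-1}\Xi').$$
Now take the infimum over $\Gamma$. ∎

**Proof of Theorem 1.** Part (a) follows from Proposition 6 and Lemma 7.

For (b), add $\frac\mu2(\|\Theta\|^2-\|U\|^2)$ to $\psi$. Each of $\Phi$ and $\phi$ changes by at most $\mu r^2/2$, so
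$$|\mathbb E\Phi-\phi|\le\mu r^2+\mathcal E_\mu.$$
Take $\mu=\delta^{1/3}\sqrt N$.

Finally, $\|UW^\top\|\le\rho r$, so $\Phi$ is $\rho r$-Lipschitz in $G$. This gives the tail bound. ∎

**Proof of Theorem 2.** Existence is Proposition 6. The tail bound follows from Lemma 5.

Let $h$ be 1-Lipschitz on the ambient space and let $\tau>0$. Its Lasry–Lions regularization [14] is
$$h_\tau(x)=\sup_z\inf_y\Big\{h(y)+\frac{\|z-y\|^2}{4\tau}-\frac{\|x-z\|^2}{2\tau}\Big\}.$$
This function is 1-Lipschitz, satisfies $|h_\tau-h|\le\tau$, and has a $\tau^{-1}$-Lipschitz gradient. Put $g=\lambda h_\tau$ with $0<\lambda\le\mu\tau/2$. Then $\psi+g$ is $(\mu/2)$-strong.

For any two fixed points, Lemma 7 shows that the two values of $\mathbb Eh_\tau(Z_*)$ differ by at most $\lambda/\mu$. Letting $\lambda\to0$ and then $\tau\to0$ proves uniqueness of the law.

In the primary problem, fix either player at its component of $\hat Z$ and use strong convexity or concavity for the other. This gives
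$$\big|\Phi[\psi+g]-\Phi[\psi]-g(\hat Z)\big|\le\frac{\lambda^2}{2\mu}.$$
Let $\mathcal E'$ be the supremum of $|\mathbb E\Phi-\phi|$ over all $(\mu/2)$-strong objectives on $S\times T$. With Lemma 7 we obtain
$$\lambda\,|\mathbb Eh_\tau(\hat Z)-\mathbb Eh_\tau(Z_*)|\le2\mathcal E'+\lambda^2/\mu.$$
Take $\lambda=\mu\tau/2$. By Kantorovich–Rubinstein duality,
$$\mathsf W_1(\hat Z,Z_*)\le\inf_{\tau>0}\Big(\frac{5\tau}2+\frac{4\mathcal E'}{\mu\tau}\Big)=\sqrt{40\,\mathcal E'/\mu}.\tag{9}$$
Theorem 1(a) gives $\mathcal E'\le4\mathcal E_\mu$, and $\sqrt{40\cdot128}<72$. ∎

## 6. Proof of Proposition 3

Let $k=2q$ and $D=I$. Let $S$ consist of the matrices $[I_q,X_1^\top]$ and $T$ of the matrices $[X_2,I_q]$, padded with zero rows. Here $X_1,X_2$ range over the unit operator-norm ball of $\mathbb R^{q\times q}$. Thus $\rho^2=2$ and $r^2=k$. Take $\psi=\frac\mu2(\|\Theta\|^2-\|U\|^2)$.

If $G_0$ is the upper left $q\times q$ block of $G$, then $\langle U,GW\rangle=\langle G_0,X_1+X_2\rangle$. Hence $\hat X_2=-\hat X_1$ is the projection of $G_0/\mu$ onto the ball. In contrast, problem (1) splits, so $X_{1*}$ and $X_{2*}$ are independent.

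Let $w=\mathsf W_1(\hat Z,Z_*)$. Then $\mathbb E\|X_{1*}+X_{2*}\|\le\sqrt2w$. Let $\hat X_1'$ be computed from an independent copy $G_0'$. Coupling the two marginals separately gives
$$\mathbb E\|\hat X_1'+\hat X_2\|\le(2+\sqrt2)w.$$

Each of $G_0,G_0'$ has operator norm at most $4\sqrt q\le\mu$ with probability at least $1-e^{-2}$. Also, $\|G_0-G_0'\|\ge q/2$ with probability at least $1/2$. All three events hold with probability at least $1/5$, and then $\|\hat X_1'+\hat X_2\|\ge q/(2\mu)$. So $w\ge c_1k/\mu$ for a universal constant $c_1>0$.

By (9), $\mathcal E'\ge c_1^2k^2/(40\mu)$. For $n=p=q$ and $\mu=4\sqrt N$, this is of order $r^2\sqrt N$. ∎

## 7. Proof of Theorem 4

We show that a small perturbation makes the overlap matrices nearly symmetric, which restores Gordon's sign condition on average. Such symmetry is known in vector spin glasses, where Panchenko [15] derives it from synchronization. The direct argument below adapts the proof of Talagrand's positivity principle [16, Chapter 3].

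We fix parameters $\tau,b,\epsilon,m_0$, in this order, and then let $N\to\infty$. All estimates are uniform in $S,T,P,\psi$.

### Step 1: discretization

Pad with zero rows so that $p\ge k$. Write $W=O(W^\top W)^{1/2}$, where $O$ has orthonormal columns. Round both factors to $\tau$-nets, and use the rounded $W$ in the Gaussian terms only. Both sides of the theorem change by at most $C_k\tau\sqrt N$.

The second factor takes at most $C_{k,\tau}$ values. By Gaussian concentration, the minimum over these values can be moved outside the expectation on the left, at cost $O(1)$. So it suffices to treat a finite set $\mathcal X$ of rounded matrices, with $\log|\mathcal X|\le C_{k,\tau}N$, on which $W^\top W=Q\preceq I$ is constant.

For $W\in\mathcal X$, define
$$h_W(H)=\inf_{W_0\text{ rounding to }W}\ \max_{U\in T}\{\langle U,H\rangle+\psi(W_0,U)\}.$$
Then $h_W(H+H')-h_W(H)\le\max_{U^\top U\preceq P}\langle U,H'\rangle$. Mollification preserves this inequality and changes $h_W$ arbitrarily little. We may thus assume that $h_W$ is smooth, with bounded second derivatives and with gradient in the convex set $\{U:U^\top U\preceq P\}$.

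Put
$$\mathcal H_t(W)=h_W\big(\sqrt t\,GW+\sqrt{1-t}\,AQ^{1/2}\big)+\sqrt{1-t}\,\langle W,BP^{1/2}\rangle.$$
We must show that $\mathbb E\min\mathcal H_1\ge\mathbb E\min\mathcal H_0-o(\sqrt N)$.

### Step 2: interpolation

Let $\zeta_j$ be finitely many independent centered Gaussian fields on $\mathcal X$, each with constant variance. They are chosen in Step 3, with number and variances bounded independently of $N$. Let $x_j$ be independent and uniform on $[1,2]$. Put $\beta=b\sqrt N$ and $\sigma=N^{3/8}$, and define
$$\varphi=\log\sum_{W\in\mathcal X}\exp\Big(-\beta\mathcal H_t(W)+\sigma\sum_jx_j\zeta_j(W)\Big),\qquad F(t)=-\beta^{-1}\mathbb E_x\mathbb E\varphi.$$
Here $\mathbb E$ averages over the Gaussian variables. By Jensen's inequality, the perturbation changes $\mathbb E\varphi$ by $O(\sigma^2)$. Hence
$$|F(t)-\mathbb E\min\mathcal H_t|\le C_{k,\tau}\sqrt N/b+o(\sqrt N).\tag{10}$$

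Let $W^1,W^2,\dots$ be independent samples from the Gibbs measure associated with $\varphi$. Let $\nu$ denote the average over these samples and the Gaussian variables, at fixed $x$ and $t$. Let $U^l$ be the gradient of $h_{W^l}$ at its argument in $\mathcal H_t(W^l)$. Gaussian integration by parts gives
$$F'(t)=\frac\beta2\,\mathbb E_x\,\nu\big(\langle P-U^{1\top}U^2,\ Q-W^{1\top}W^2\rangle\big).$$
The second derivatives of $h_W$ drop out because $W^\top W=Q$.

Both factors in this inner product have positive semidefinite symmetric parts. So only their antisymmetric parts can contribute negatively. Put
$$\kappa(W,W')=\|W^\top W'-W'^\top W\|^2\in[0,4k],\qquad\kappa_{ll'}=\kappa(W^l,W^{l'}).$$
Then
$$F'(t)\ge-\tfrac14\,b\sqrt{kN}\ \mathbb E_x\nu(\sqrt{\kappa_{12}}).\tag{11}$$

### Step 3: Ghirlanda–Guerra identities

Let $\mathsf K$ be the covariance kernel of one field $\zeta=\zeta_j$. Let $f$ be a function of $W^1,\dots,W^m$ with $|f|\le1$. We claim that, uniformly in $t$,
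$$\mathbb E_x\Big|m\,\nu(f\mathsf K_{1,m+1})-\nu(f)\nu(\mathsf K_{12})-\sum_{l=2}^m\nu(f\mathsf K_{1l})\Big|=O(N^{-1/8}).\tag{12}$$

The argument is standard [16]. View $\varphi$ as a convex function of $x_j\in[0,3]$. Then $\varphi'/\sigma$ and $\varphi''/\sigma^2$ are the Gibbs mean and variance of $\zeta$. Integration by parts gives $\mathbb E\varphi'=O(\sigma^2)$. So the expected Gibbs variance has integral $O(1)$ over $[1,2]$.

The Poincaré inequality gives $\mathbb E|\varphi-\mathbb E\varphi|=O(\sqrt N)$. Bounding $\varphi'$ by difference quotients with step $y=N^{-1/8}$, we get
$$\int_1^2\mathbb E|\varphi'-\mathbb E\varphi'|\,dx_j=O(y\sigma^2+\sqrt N/y)=O(\sigma N^{1/4}).$$
Together these bounds give $\mathbb E_x\nu(|\zeta(W^1)-\nu(\zeta(W^1))|)=O(N^{1/4})$. By integration by parts, $\nu(f\zeta(W^1))-\nu(f)\nu(\zeta(W^1))$ equals $-\sigma x_j$ times the expression inside the absolute value in (12). This proves (12).

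We can arrange that (12) holds for $\mathsf K=q(\kappa)$, for any fixed finite list of polynomials $q$. Indeed, $q(\kappa)$ is a polynomial in the entries of $W^\top W'$. Using tensor products of columns, write it as $\langle g_1(W),g_2(W')\rangle$, where $\|g_1\|$ and $\|g_2\|$ are bounded independently of $N$.

Since $q(\kappa)$ is symmetric, it is the difference of the Gram kernels of $(g_1+g_2)/2$ and $(g_1-g_2)/2$. Its diagonal is the constant $q(0)$. So adding one bounded nonnegative diagonal kernel to both Gram kernels makes both diagonals constant. Include fields with these two covariances among the $\zeta_j$, and use linearity in $\mathsf K$.

### Step 4: overlaps are nearly symmetric

First, there is a finite $\omega=\omega(k,\epsilon)$, independent of $p$, such that any family of matrices with $\|W\|_{\rm op}\le1$ and pairwise $\kappa\ge\epsilon$ has at most $\omega$ members.

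Suppose not. Taking limits of Gram matrices gives an infinite bounded sequence $W_1,W_2,\dots$ of $k$-tuples in a Hilbert space, with pairwise $\kappa\ge\epsilon$. Pass to a subsequence converging weakly to $W_\infty$. Then $\lim_i\lim_jW_i^\top W_j=W_\infty^\top W_\infty$ is symmetric, a contradiction.

Now put $\epsilon_m=\epsilon(1+1/m)$ and
$$f_m=\mathbf 1\{\kappa_{1l}\ge\epsilon_m\text{ for }2\le l\le m\},\qquad a=\nu(\mathbf 1\{\kappa_{12}\ge2\epsilon\}).$$
Among $m_0+1$ samples, at most $\omega$ can have $\kappa\ge\epsilon$ with all the others. By exchangeability,
$$\nu(f_{m_0+1})\le\omega/(m_0+1).\tag{13}$$

For $m\le m_0$, choose a continuous $\chi_m$ with values in $[0,1]$, equal to 0 below $\epsilon_{m+1}$ and to 1 from $\epsilon_m$ on. Approximate it within $m_0^{-2}$ on $[0,4k]$ by a polynomial, and apply (12). Since $f_{m+1}\ge f_m\chi_m(\kappa_{1,m+1})$, we get
$$\nu(f_{m+1})\ge\frac{m-1+a}{m}\,\nu(f_m)-e_m,\qquad e_m\ge0,\quad\mathbb E_xe_m\le2m_0^{-2}+o(1).$$
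Iterate from $f_1=1$, using
$$\prod_{m=1}^{m_0}\frac{m-1+a}{m}=\frac a{m_0}\prod_{m=1}^{m_0-1}\Big(1+\frac am\Big)\ge\frac{a^2\log m_0}{m_0}.$$
Comparison with (13) gives $\mathbb E_xa^2\le(\omega+2)/\log m_0+o(1)$. Therefore
$$\mathbb E_x\nu(\sqrt{\kappa_{12}})\le\sqrt{2\epsilon}+2\sqrt{k(\omega+2)/\log m_0}+o(1).$$

Insert this into (11), integrate over $t$, and use (10). Choose $\tau$ small, then $b$ large, then $\epsilon$ small, then $m_0$ large. For large $N$, the total error is an arbitrarily small multiple of $\sqrt N$. ∎

## 8. Examples

In the first two examples, $d=p=O(n)$.

**Multiclass classification.** Let $X$ be a standard Gaussian design. Suppose the one-hot labels $y_i\in\mathbb R^k$ depend only on $X\Pi$ and independent noise, where $\Pi$ is a fixed orthogonal projection. Minimize the average cross-entropy plus a finite convex penalty $\mathcal R(\Theta)$ over a Frobenius ball of constant radius.

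Condition on $X\Pi$ and the labels. Multiplied by $\sqrt n$, this is the primary problem with $D=I-\Pi$ and
$$\psi=\langle U,X\Pi\Theta\rangle-\frac1{\sqrt n}\sum_{i,a}\pi_{ia}\log\pi_{ia}+\sqrt n\,\mathcal R(\Theta).$$
Here the rows of $U$ are $(\pi_i-y_i)/\sqrt n$, with $\pi_i$ in the probability simplex, so $\|U\|\le\sqrt2$.

If $\mathcal R$ is strongly convex with a fixed modulus, then $\mu\asymp\sqrt n$. We obtain the conditional mean of the optimal objective to within $O(k^2/n)$, and the conditional law of the estimator to within $O(k/\sqrt n)$. For merely convex $\mathcal R$, Theorem 1(b) gives the objective to within $O((k^2/n)^{1/3})$.

**Multi-task regression.** Take responses $X\Theta_0+E$, where $X=G\Sigma^{1/2}$, $\Sigma\preceq I$ and $E$ is fixed. Suppose $\|\Theta_0\|_{\rm op}$ and $\|E\|_{\rm op}/\sqrt n$ are bounded. Let $\Theta$ be the estimation error. Penalized least squares corresponds to $D=\Sigma^{1/2}$ and
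$$\psi=-\langle U,E\rangle-\tfrac{\sqrt n}2\|U\|^2+\sqrt n\,\mathcal R(\Theta_0+\Theta).$$

Consider the multi-task elastic net of [11], with a fixed ridge parameter $\tau>0$. By the optimality conditions, its rows on the active set $\mathcal S$ equal
$$(X_{\mathcal S}^\top X_{\mathcal S}/n+\tau I+\Delta)^{-1}X_{\mathcal S}^\top(X\Theta_0+E)/n$$
for some diagonal $\Delta\succeq0$. So on the event $\|G\|_{\rm op}\le3\sqrt N$, the saddle point lies in operator-norm balls of constant radius. Take these balls as $S$ and $T$. Theorem 2 then gives a per-task error $\mathsf W_1/\sqrt k=O(\sqrt{k/n})$, which vanishes for all $k=o(n)$.

**Complex escape through a mesh.** Let $\mathcal K$ be a compact subset of the unit sphere of $\mathbb C^p$, with Gaussian width $w(\mathcal K)$ in $\mathbb R^{2p}$. Let $G_1,G_2$ be independent standard Gaussian $n\times p$ matrices. Apply Theorem 4 to $G=[G_1,G_2]$, with $k=2$, $P=I/2$, $T=\{U^\top U\preceq P\}$ and
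$$W=\begin{pmatrix}\operatorname{Re}z&\operatorname{Im}z\\-\operatorname{Im}z&\operatorname{Re}z\end{pmatrix},\qquad z\in\mathcal K.$$
Since $W^\top W=I$ and $\|U\|\le1$ on $T$, we obtain
$$\mathbb E\min_{z\in\mathcal K}\|(G_1+iG_2)z\|\ge\sqrt{2n}-w(\mathcal K)-o(\sqrt N).$$
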